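\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\lp{\lambda_{\rm P}}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\da{\delta}
\def\la{\lambda}
\def\sg{\sigma}
\def\ep{\epsilon}
\def\om{\omega}
\def\na{\nabla}
\def\pa{\partial}
\def\cW{{\cal W}}
\def\cP{{\cal P}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\Lie{{\cal L}}
\def\tr{{\rm tr}\,}

\title{Gauge-invariant propagation equations for gravitational waves in a general background geometry with dynamical sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A closed, gauge-invariant equation is derived for short gravitational waves in a non-vacuum background without symmetries. The matter responds to the wave, no transverse-traceless condition is imposed, and all terms of the order of the background curvature are kept, which is one order beyond geometric optics. The linearized Weyl tensor obeys the same wave equation as in vacuum, sourced only by a projection of the induced stress. For any perfect fluid the source reduces to a mass term $-16\pi Gp$. For collisionless matter it vanishes, whatever the distribution function. Closed equations are also given for scalar fields, viscous fluids and electromagnetic fields. A sum rule, comparing gravitational waves with test fields of lower spin, then defines the refractive index of matter unambiguously. It equals $1+2\pi G(\rho+p)/\omega^2$ for a perfect fluid and $1+2\pi G(\rho-3p)/\omega^2$ for collisionless matter, in any background.}

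\keywords{Gravitational waves; curvature perturbations; geometric optics; gravitational theory.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec1}

Matter acts on a gravitational wave (GW) in two ways: through the curvature it generates, and through the stress that the wave induces in it. The purpose of this paper is to obtain a closed, gauge-invariant propagation equation which contains both effects and holds in an arbitrary background.

Fanizza, Gasperini, Pavone and Tedesco \cite{FGPT} derived the linearized Einstein equations from the second variation of the action, and worked out the corrections due to perfect and viscous fluids, scalar fields and electromagnetic fields. Their propagation equations have two restrictions. The matter variables are held fixed, and the fluctuation must be transverse and traceless (TT), which requires a consistency condition on the wave and the background.

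Without these restrictions, propagation through a general fluid is understood at the level of geometric optics \cite{Isa,EPB,EP}. The corrections found in \cite{FGPT}, apart from viscous friction, are as small as the background curvature and belong to the next order. That order has been studied in detail starting from the vacuum form of the perturbation equation \cite{Dol,Har,CL,MZ,LHZ}. In matter, Garg and Dodin \cite{GD} showed that the response of the medium is comparable to diffraction and to the curvature terms, so that it cannot be kept on its own. We know of no earlier closed equation that keeps all three in a general background.

Our main result is such an equation, Eq.~(\ref{master}), for the linearized Weyl tensor $W$. The background Ricci tensor cancels from it. For a perfect fluid in arbitrary motion it becomes
\begin{equation}
\cP W-16\pi G\,p\,W=0 ,
\label{intro}
\end{equation}
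where $\cP$ is the wave operator that governs $W$ in vacuum. For collisionless matter it becomes $\cP W=0$. These are short-wave equations. They determine $W$ with a relative error of second order in the wavelength, whereas the error of geometric optics is of first order.

In Sect.~\ref{sec2} we derive an exact identity for the curvature fluctuations and take its short-wave limit. In Sect.~\ref{sec3} we compute the response of perfect fluids, scalar fields, viscous fluids and collisionless matter. Sect.~\ref{sec4} extracts the refractive index, and Sect.~\ref{sec5} contains final remarks. Appendix~\ref{appA} collects two auxiliary derivations, and Appendix~\ref{appB} treats electromagnetic sources.

Conventions: as in \cite{FGPT}, the signature is $(+,-,-,-)$, $[\na_\mu,\na_\nu]A^\b=R_{\mu\nu\a}{}^\b A^\a$ and $R_{\nu\a}=R_{\mu\nu\a}{}^\mu$. The Einstein equations are $R_{\a\b}-\frac12g_{\a\b}R=\lp^2T_{\a\b}$, with $\lp^2=8\pi G$. The background is a smooth four-dimensional solution with Weyl tensor $C_{\mu\nu\a\b}$. We write $\Box=\na^\la\na_\la$ and $\na_X=X^\la\na_\la$. The symbol $\da$ denotes the full first-order variation, matter variables included.

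\section{Evolution equation for curvature fluctuations in a general background geometry}
\label{sec2}

Let $h_{\a\b}=\da g_{\a\b}$. Let $\Pi$ be the algebraic projector onto tensors $X_{\mu\nu\a\b}$ that have the symmetries of the Riemann tensor and vanishing traces. It commutes with $\na$. For a symmetric tensor $t_{\a\b}$ we define
\begin{align}
\cD[t]_{\mu\nu\a\b}&=\na_\mu\na_\a t_{\nu\b}-\na_\mu\na_\b t_{\nu\a}-(\mu\leftrightarrow\nu),
\nonumber\\
\cW[t]&=\tfrac12\Pi\,\cD[t]=2\,\Pi\left(\na_\mu\na_\a t_{\nu\b}\right),
\end{align}
and we set
\begin{equation}
W=\cW[h],\qquad B_\a=\na^\b h_{\a\b}-\tfrac12\na_\a\tr h .
\end{equation}
From $\da R_{\mu\nu\a}{}^\sg=\na_\mu\da\Gamma_{\nu\a}{}^\sg-\na_\nu\da\Gamma_{\mu\a}{}^\sg$ one obtains the standard relations
\begin{equation}
\da R_{\mu\nu\a\b}=\tfrac12\cD[h]_{\mu\nu\a\b}+\cdots,\qquad
\da R_{\a\b}=\na_{(\a}B_{\b)}-\tfrac12\Box h_{\a\b}+\cdots ,
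\label{lin}
\end{equation}
where the dots are terms algebraic in $h_{\a\b}$. Up to such terms, $W$ is therefore the linearized Weyl tensor $\da C$.

Two properties of $\cW$ will be used repeatedly. First, $\cW[fg_{\a\b}]=0$ for any scalar $f$. Second, $\cW[\na_{(\a}\xi_{\b)}]$ is algebraic in $\xi$ and $\na\xi$, because $h=\Lie_\xi g$ gives $\da C=\Lie_\xi C$.

\subsection{Linearized wave equation for the curvature}
\label{sec21}

The Bianchi identities imply, for any metric (see Appendix~\ref{appA}),
\begin{align}
\Box R_{\mu\nu\a\b}={}&R_{\mu\nu\la\sg}R_{\a\b}{}^{\la\sg}
+2R_{\mu\la\a\sg}R_\nu{}^\la{}_\b{}^\sg-2R_{\mu\la\b\sg}R_\nu{}^\la{}_\a{}^\sg
\nonumber\\
&+R_\mu{}^\sg R_{\sg\nu\a\b}+R_\nu{}^\sg R_{\mu\sg\a\b}-\cD[{\rm Ric}]_{\mu\nu\a\b}.
\label{riem}
\end{align}
We vary this identity around the background, with $h_{\a\b}$ a solution of the linearized Einstein equations in any gauge, and then apply $\Pi$.

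We write $X\simeq Y$ when $X-Y$ is a linear combination, with background coefficients, of
\begin{equation}
h_{\a\b},\qquad \na_\mu h_{\a\b},\qquad \na_\a B_\b,\qquad \da T_{\a\b}.
\label{rem}
\end{equation}
No derivative of $\da T_{\a\b}$ is allowed in this list. The field equations give $\da R_{\a\b}\simeq0$. Hence $\Box h_{\a\b}\simeq0$ and $\da R_{\mu\nu\a\b}\simeq W_{\mu\nu\a\b}$.

On the left-hand side of Eq.~(\ref{riem}), the variation of the operator $\Box$ contains second derivatives of $h_{\a\b}$ only in the combination
\begin{equation}
\na^\la\da\Gamma_{\la\mu}{}^\sg=\na_\mu B^\sg-g^{\sg\nu}\da R_{\mu\nu}+\cdots\simeq0 .
\label{divG}
\end{equation}
Moreover, $\Pi(\da R_{\mu\nu\a\b})-W$ is algebraic in $h_{\a\b}$, and $\Box$ of such a term is $\simeq0$. The left-hand side thus gives $\Box W$.

For the quadratic terms we introduce the symmetric bilinear map
\begin{equation}
Q(X,Y)=\Pi\left(X_{\mu\nu\la\sg}Y_{\a\b}{}^{\la\sg}+4X_{\mu\la\a\sg}Y_\nu{}^\la{}_\b{}^\sg\right).
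\end{equation}
The first line of Eq.~(\ref{riem}) gives $2Q({\rm Riem},W)$. The two Ricci terms in the second line give $2\Pi(R_\mu{}^\sg W_{\sg\nu\a\b})$.

For the last term we use
\begin{equation}
\da\left(\na_\a R_{\b\nu}-\na_\b R_{\a\nu}\right)=\na_\a\da R_{\b\nu}-\da\Gamma_{\a\nu}{}^\sg R_{\b\sg}-(\a\leftrightarrow\b).
\end{equation}
When we apply $\na_\mu$ and antisymmetrize in $\mu\nu$, the derivatives of $\da\Gamma$ combine into the variation of the Riemann tensor:
\begin{equation}
\da\left(\cD[{\rm Ric}]\right)_{\mu\nu\a\b}\simeq\cD[\da{\rm Ric}]_{\mu\nu\a\b}-R_\a{}^\sg W_{\mu\nu\sg\b}-R_\b{}^\sg W_{\mu\nu\a\sg}.
\label{varD}
\end{equation}
Collecting these contributions,
\begin{equation}
\Box W\simeq2Q({\rm Riem},W)+4\Pi\left(R_\mu{}^\sg W_{\sg\nu\a\b}\right)-2\cW[\da{\rm Ric}].
\label{coll}
\end{equation}

We now show that the background Ricci tensor drops out. Its traceless part belongs to the representation $(1,1)$ of the Lorentz group, while $W$ belongs to $(2,0)\oplus(0,2)$. The product $(1,1)\otimes(2,0)=(1,1)\oplus(2,1)\oplus(3,1)$ contains no Weyl tensor, and neither does its conjugate. The traceless part is therefore removed by $\Pi$.

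The scalar curvature enters the Riemann tensor as $\frac{R}{12}(g_{\mu\b}g_{\nu\a}-g_{\mu\a}g_{\nu\b})$. It contributes $-\frac R6W$ to the first term of $Q$. It contributes $\frac R3\Pi(W_{\nu\a\b\mu})=\frac R6W$ to the second, by the cyclic identity. Hence $Q({\rm Riem},W)=Q(C,W)$, and the second term of Eq.~(\ref{coll}) equals $RW$.

Finally, $\da R_{\a\b}=\lp^2\da T_{\a\b}+\frac12Rh_{\a\b}+\frac12g_{\a\b}\da R$, so that $2\cW[\da{\rm Ric}]\simeq2\lp^2\cW[\da T]+RW$. The two terms $RW$ cancel, and we are left with
\begin{equation}
\cP W\equiv\Box W-2Q(C,W)\simeq-2\lp^2\,\cW[\da T].
\label{exact}
\end{equation}
No approximation has been made so far. It is essential that $\da T$ is the variation of $T_{\a\b}$ with both indices down.

\subsection{Short waves}
\label{sec22}

Consider a wave train
\begin{equation}
h_{\a\b}=e^{iS/\ep}\left(a^{(0)}_{\a\b}+\ep\,a^{(1)}_{\a\b}+\cdots\right),\qquad k_\a=\pa_\a S ,
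\label{wkb}
\end{equation}
where $k$ is null and future directed, and the matter perturbations have similar expansions. The notation $O(\ep^j)$ means $e^{iS/\ep}$ times a series starting at order $\ep^j$. The argument applies both to formal solutions, which are constructed in Appendix~\ref{appA}, and to exact solutions admitting such an expansion. Our only assumption on the source is
\begin{equation}
\da T_{\a\b}=O(\ep^{-1}).
\label{hyp}
\end{equation}

Since $k$ is null, $\Box$ lowers the order in $\ep$ by only one unit. Equations (\ref{lin}) and (\ref{hyp}) then give $\na_{(\a}B_{\b)}=O(\ep^{-1})$. A symmetrized product $k_{(\a}v_{\b)}$ vanishes only if $v=0$, so that
\begin{equation}
B_\a=O(1),\qquad\hbox{that is,}\qquad k^\b a^{(0)}_{\a\b}=\tfrac12k_\a\tr a^{(0)}.
\label{trans}
\end{equation}
This follows from the field equations and is not a gauge choice. All four quantities in (\ref{rem}) are now $O(\ep^{-1})$, and Eq.~(\ref{exact}) becomes
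\begin{equation}
\boxed{\;\Box W-2Q(C,W)=-2\lp^2\,\cW[\da T]+O(\ep^{-1}).\;}
\label{master}
\end{equation}

Here $W=O(\ep^{-2})$ and $\Box W=O(\ep^{-3})$. Equation (\ref{master}) therefore controls two orders: the transport law of geometric optics and its first correction.

The equation is gauge invariant to the same accuracy. A transformation with $\xi=O(\ep)$ preserves the form (\ref{wkb}) and changes $W$ by $O(1)$, hence $\cP W$ by $O(\ep^{-1})$. It changes $\da T$ by $\Lie_\xi T$, whose leading amplitude has the form $k_{(\a}v_{\b)}$. From the definition of $\cW$ we have the rule
\begin{equation}
t_{\a\b}=O(1)\ \hbox{ with leading amplitude }\ k_{(\a}v_{\b)}+fg_{\a\b}
\quad\Longrightarrow\quad\cW[t]=O(\ep^{-1}),
\label{rule}
\end{equation}
so the source is invariant too.

The operator $\cP$ is the linearization of the vacuum wave equation of Penrose \cite{Pen}. That equation has been used for perturbations of vacuum and Einstein spaces \cite{Ryan,Bini,Cai}, and for short waves in vacuum \cite{Dol}. Curvature variables were applied to Friedmann (FLRW) backgrounds by Hawking \cite{Haw}. The approximate gauge invariance of the curvature of a short wave goes back to Isaacson \cite{Isa} (see also \cite{Har,LHZ}). What Eq.~(\ref{master}) adds is that, in any non-vacuum background, all the matter terms reduce to $\cW[\da T]$. We now show that this source can be evaluated in closed form.

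\section{Evolution of gravitational waves with dynamical sources}
\label{sec3}

The variation of the conservation law $\na^\a T_{\a\b}=0$ is
\begin{equation}
\na^\a\da T_{\a\b}=\tfrac12T^{\ga\sg}\na_\b h_{\ga\sg}+B^\sg T_{\sg\b}+h^{\ga\sg}\na_\ga T_{\sg\b}.
\label{cons}
\end{equation}
By Eq.~(\ref{trans}), both the right-hand side and $\na^\a h_{\a\b}$ are $O(\ep^{-1})$, with leading amplitudes parallel to $k_\b$. For a fluid with velocity $u^\a$ we set $\om=k\cdot u>0$.

\subsection{Perfect fluid source}
\label{sec31}

For $T_{\a\b}=(\rho+p)u_\a u_\b-pg_{\a\b}$ the variation is
\begin{equation}
\da T_{\a\b}=-p\,h_{\a\b}+2u_{(\a}q_{\b)}+fg_{\a\b},
\label{dTf}
\end{equation}
with $q_\b=(\rho+p)\da u_\b+\frac12(\da\rho+\da p)u_\b$ and $f=-\da p$.

We take the fluid perturbations to be $O(1)$. This is automatic if $\rho+p\ne0$ and the sound speed satisfies $c_s^2\neq1$. Indeed, the linearized Euler equations are a first-order system for the perturbations of density, entropy and spatial velocity, with a source of first order in the derivatives of $h_{\a\b}$. On a null covector their characteristic determinant is a nonzero multiple of $\om^5(1-c_s^2)$.

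At order $\ep^{-1}$, Eq.~(\ref{cons}) states that $\om q_\b+(k\cdot q)u_\b$ is parallel to $k_\b$. Contracting with $k^\b$ gives $2\om\,k\cdot q=0$, so the leading amplitude of $q_\b$ is itself parallel to $k_\b$. The rule (\ref{rule}) removes the last two terms of Eq.~(\ref{dTf}), and we find
\begin{equation}
\cP W-2\lp^2\,p\,W=O(\ep^{-1}).
\label{fluid}
\end{equation}
The sound speed, shear, vorticity and acceleration of the fluid do not appear. A cosmological constant is included as $p=-\rho=-\Lambda/\lp^2$.

If the fluid is held fixed, then $q_\b=(\rho+p)h_{\b\ga}u^\ga$. This is the vector responsible for the correction in Eq.~(3.13) of \cite{FGPT}. We see that conservation forces it along $k_\b$, where it has no effect on the curvature at this order.

Equation (\ref{fluid}) has smooth coefficients and makes no reference to $k$. Let $\widetilde W$ be the exact solution of Eq.~(\ref{intro}) with the same Cauchy data as $W$. On a compact domain of dependence, the standard energy estimate gives $\|W-\widetilde W\|_{H^1}\le{\rm const}\cdot\ep^{-1}$. For a wave with nonzero leading curvature, $\|W\|_{H^1}$ is of order $\ep^{-3}$. The relative error is thus $O(\ep^2)$.

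The ansatz (\ref{wkb}) can in fact be dropped. Assume $\rho+p\neq0$ and $c_s^2\ne1$, and consider any distributional solution of the linearized Einstein--Euler system in the Lorenz gauge $B_\a=0$. Fix a point and a nonzero null covector at that point, and let $H^r$ denote microlocal Sobolev regularity there \cite{Hor}. We show that
\begin{equation}
h_{\a\b}\in H^r\quad\Longrightarrow\quad \cP W-2\lp^2pW\in H^{r-1}.
\label{sob}
\end{equation}

The Euler system is elliptic at the chosen covector. Up to microlocally smooth terms, $q$ and $f$ are therefore of the form $Ah$, with $A$ a pseudodifferential operator of order zero. Hence $\da T\in H^r$, and the Einstein equations give $\Box h_{\a\b}\in H^r$. Set $\tilde f=f-\frac12(p\,\tr h+T^{\ga\sg}h_{\ga\sg})$, which is also of the form $Ah$. Since $[\Box,A]$ has order one, $\Box\tilde f\in H^{r-1}$. Equation (\ref{cons}) reads
\begin{equation}
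\na_uq_\b+u_\b\na\!\cdot q+\na_\b\tilde f\in H^r .
\end{equation}
Its divergence gives $\na_u(\na\!\cdot q)\in H^{r-1}$. As $\na_u$ is elliptic at a null covector, $\na\!\cdot q\in H^r$. Its curl then gives $\na_{[\a}q_{\b]}\in H^r$ in the same way. Second derivatives of $q$ enter $\cW[u_{(\a}q_{\b)}]$ only through $\na_\mu\na_{[\a}q_{\b]}$, so this term is in $H^{r-1}$. So are all the quantities in (\ref{rem}), and (\ref{sob}) follows from Eq.~(\ref{exact}).

Since $W$ is in general only in $H^{r-2}$, the error is one derivative smoother than the terms kept. In this sense Eq.~(\ref{fluid}) holds for arbitrary waveforms and superpositions, and also at caustics.

\subsection{Minimally coupled scalar field}
\label{sec32}

Let $T_{\a\b}=\pa_\a\phi\,\pa_\b\phi-Lg_{\a\b}$, with $L=\frac12\pa_\mu\phi\,\pa^\mu\phi-V(\phi)$, and let $\chi=\da\phi=O(1)$. The variation can be arranged as
\begin{equation}
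\da T_{\a\b}=2\na_{(\a}\left(\chi\,\pa_{\b)}\phi\right)-2\chi\na_\a\na_\b\phi-Lh_{\a\b}-g_{\a\b}\,\da L .
\end{equation}
By the two properties of $\cW$ noted in Sect.~\ref{sec2}, the first term contributes $O(\ep^{-1})$ and the last contributes nothing. Hence
\begin{equation}
\cP W-2\lp^2L\,W=4\lp^2\,\cW[\chi\na\na\phi]+O(\ep^{-1}).
\label{scalar}
\end{equation}

Only the leading amplitude $\chi^{(0)}$ is needed on the right. The linearized field equation is
\begin{equation}
\Box\chi+V''\chi=h^{\a\b}\na_\a\na_\b\phi+B^\a\pa_\a\phi=O(1).
\end{equation}
It gives $(2\na_k+\na\!\cdot k)\chi^{(0)}=0$, which closes the system. The right-hand side of Eq.~(\ref{scalar}) describes the conversion of an incident scalar wave into a GW. If $\chi^{(0)}$ vanishes initially it vanishes along the rays, and we recover Eq.~(\ref{fluid}) with $p=L$. The gradient of $\phi$ need not be timelike.

\subsection{Fluid source with viscosity}
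\label{sec33}

We use the model of \cite{FGPT}, with constant viscosities $\eta>0$ and $\zeta\ge0$. It can be written as
\begin{equation}
T_{\a\b}=(\rho+\tilde p)u_\a u_\b-\tilde p\,g_{\a\b}+\eta\,\Lie_u(g_{\a\b}-u_\a u_\b),
\qquad \tilde p=p-\left(\zeta-\tfrac23\eta\right)\na\!\cdot u .
\end{equation}
The fluid is barotropic and its perturbations are $O(1)$. Now $\da T=O(\ep^{-1})$, so two orders of the response are needed.

Since $\om\ne0$, the equation $\Lie_u\xi^\a=\da u^\a$ can be solved order by order, with $\xi=O(\ep)$. We may therefore use the gauge $\da u^\a=0$. In this gauge $h_{\a\b}u^\a u^\b=0$, $\da u_\a=h_{\a\b}u^\b$ and $\da(\na\!\cdot u)=\frac12\na_u\tr h$.

Write $a^{(0)}_{\a\b}=e_{\a\b}+2k_{(\a}z_{\b)}$, with $z$ chosen so that $e_{\a\b}u^\b=0$. Then $z\cdot u=0$. By Eq.~(\ref{trans}), $e_{\a\b}$ is traceless and orthogonal to $k$. With $\kappa=k-\om u$, the leading amplitude of $\da T_{\a\b}$ is
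\begin{equation}
\frac{i\om}{\ep}\left[\eta\left(e_{\a\b}+2\kappa_{(\a}z_{\b)}\right)+\left(\zeta-\tfrac23\eta\right)(k\cdot z)(g_{\a\b}-u_\a u_\b)\right].
\end{equation}
At order $\ep^{-2}$, Eq.~(\ref{cons}) requires $\eta\om^2z=(\zeta+\frac13\eta)(k\cdot z)\kappa$. Contracting with $k$ gives $(\zeta+\frac43\eta)\,k\cdot z=0$, and so $z=0$. Thus $h_{\a\b}u^\b$ and $\tr h$ are $O(\ep)$, and
\begin{equation}
\da T_{\a\b}=\eta\,\Lie_uh_{\a\b}-\tilde p\,h_{\a\b}+2u_{(\a}q_{\b)}+fg_{\a\b}+O(\ep)
\label{dTv}
\end{equation}
for some $q$ and $f$ of order one.

It remains to find $q$. In the next three equations, $B$ and $q$ stand for their amplitudes at order one. The Einstein equations at order $\ep^{-1}$ are
\begin{equation}
\left(2\na_k+\na\!\cdot k+2\lp^2\eta\,\om\right)e_{\a\b}=2k_{(\a}B_{\b)}.
\label{damp}
\end{equation}
Contracting with $u^\a$ gives $\om B_\b=-2e_\b{}^\ga\na_ku_\ga$, modulo $k_\b$. The amplitude of $\na^\a(\Lie_uh)_{\a\b}$ at order $\ep^{-1}$ is then, again modulo $k_\b$,
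\begin{equation}
i\left[\om B_\b+e_\b{}^\ga k^\mu(\na_\mu u_\ga+\na_\ga u_\mu)\right]=-iy_\b,\qquad
y_\b\equiv e_\b{}^\ga k^\mu(\na_\mu u_\ga-\na_\ga u_\mu).
\end{equation}
Equation (\ref{cons}) now states that $\om q_\b+(k\cdot q)u_\b-\eta y_\b$ is parallel to $k_\b$. As $k\cdot y=0$, we conclude as before that
\begin{equation}
q_\b=\frac{\eta}{\om}\,y_\b\qquad\hbox{modulo }k_\b .
\end{equation}

Finally we express $\cW[\da T]$ through $W$. At leading order,
\begin{equation}
\na^\rho u^\sg W_{\rho\sg\a\b}=-\ep^{-2}e^{iS/\ep}k_{[\a}y_{\b]},\qquad
\cW[2u_{(\a}q_{\b)}]=-\frac{4\eta}{\om\ep^{2}}\,e^{iS/\ep}\,\Pi\left(k_\mu u_\nu k_\a y_\b\right).
\end{equation}
For the first term of Eq.~(\ref{dTv}), note that $\Lie_u$ commutes with $\cD$ up to first derivatives of $h_{\a\b}$. Also, up to terms algebraic in $h_{\a\b}$, the tensor $\frac12\cD[h]-W$ is a sum of products of the metric with a tensor of order $\ep^{-1}$. The Lie derivative of such a product is $O(\ep^{-1})$ after projection by $\Pi$. Hence $\cW[\Lie_uh]=\Pi\Lie_uW+O(\ep^{-1})$, and Eq.~(\ref{master}) becomes
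\begin{equation}
\cP W-2\lp^2\,\tilde p\,W+2\lp^2\eta\,\Pi\left(\Lie_uW_{\mu\nu\a\b}+\frac{4}{\om}\,k_\mu u_\nu\na^\rho u^\sg W_{\rho\sg\a\b}\right)=O(\ep^{-1}).
\label{visc}
\end{equation}

The leading order of this equation is the known damping law \cite{Haw,Mad,Pra}, contained in Eq.~(\ref{damp}). It is the friction found in \cite{FGPT} for a flat FLRW metric. Equation (\ref{visc}) also gives the next order, for an arbitrary flow. Its last term couples the wave to the acceleration and the vorticity, and is absent for geodesic irrotational motion.

\subsection{Collisionless matter}
\label{sec34}

Let $F(x^\mu,p_\mu)$ be a distribution function with compact momentum support, and
\begin{equation}
T_{\a\b}=\int F\,p_\a p_\b\,\frac{d^4p}{\sqrt{-g}} .
\end{equation}
Any mass-shell delta function is included in $F$, and derivatives in $p_\mu$ are taken in the sense of distributions. We require $k\cdot p\neq0$ on the support of $F$, which always holds for massive particles. The Liouville equation is
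\begin{equation}
g^{\mu\nu}p_\nu\,\pa_\mu F-\tfrac12\,\pa_\mu g^{\rho\sg}p_\rho p_\sg\frac{\pa F}{\pa p_\mu}=0 .
\end{equation}
Its variation gives
\begin{equation}
\da F=-\frac{h^{\rho\sg}p_\rho p_\sg}{2\,k\cdot p}\;k_\mu\frac{\pa F}{\pa p_\mu}+O(\ep).
\end{equation}

We insert this in $\da T_{\a\b}$ and integrate by parts. The operator $k_\mu\pa/\pa p_\mu$ annihilates $k\cdot p$, because $k$ is null. By Eq.~(\ref{trans}) it turns $h^{\rho\sg}p_\rho p_\sg$ into $(k\cdot p)\tr h$ at leading order. The resulting term $\frac12T_{\a\b}\tr h$ cancels the variation of $1/\sqrt{-g}$. What remains is
\begin{equation}
\da T_{\a\b}=\int F\,\frac{h^{\rho\sg}p_\rho p_\sg}{k\cdot p}\,k_{(\a}p_{\b)}\,\frac{d^4p}{\sqrt{-g}}+O(\ep),
\end{equation}
which is removed by the rule (\ref{rule}). Therefore
\begin{equation}
\cP W=O(\ep^{-1})
\label{vlasov}
\end{equation}
for every such distribution, however inhomogeneous or anisotropic.

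The local polarizability of a gas is known (see e.g. \cite{Ass,GD}), and so is its effect on GW in FLRW backgrounds \cite{Wei,FW}. Equation (\ref{vlasov}) shows that, once all the curvature terms are included, the curvature of the wave obeys the vacuum equation in the actual background metric.

\section{Effective mass and refractive index}
\label{sec4}

Consider perfect fluids, scalar fields without an incident scalar wave, and collisionless matter, or any mixture of separately conserved components of these types. The results above take the form $(\cP+M)W=O(\ep^{-1})$, where $M$ is the sum of $-2\lp^2p$ over the fluid and scalar components. The operator $\cP$ does not mix the self-dual and anti-self-dual parts of $W$. These media therefore do not convert one helicity into the other at this order.

The coefficient $M$ is not yet an observable mass, since $\cP$ also contains curvature and diffraction. To separate these effects we compare the GW with conformally invariant test fields in the same geometry. A conformally coupled scalar, a Weyl spinor and a Maxwell field obey \cite{PR}
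\begin{equation}
\left(\Box-\tfrac16R\right)\varphi=0,\qquad
\left(\Box-\tfrac14R\right)\nu_A=0,\qquad
\left(\Box-\tfrac13R\right)F_{\mu\nu}=C_{\mu\nu\la\sg}F^{\la\sg}.
\label{test}
\end{equation}
For spin $s$ the curvature scalar appears as $-(s+1)R/6$. Accordingly we write
\begin{equation}
M=-\tfrac12R+m_g^2 .
\label{mg}
\end{equation}

Take a spin frame $(o_A,\iota_A)$ parallel along the rays, with $\iota^Ao_A=1$. Let $(k,n,m,\bar m)$ be the associated null tetrad, and put $\Psi=C_{km\bar mn}$. For one helicity, the leading amplitudes of the four fields are proportional to $1$, $o_A$, $K$ and $K\otimes K$, where $K_{\mu\nu}=k_\mu m_\nu-m_\mu k_\nu$. In spinor form each is a product of $2s$ factors $o_A$. We extract the corresponding component by contracting with $2s$ factors $\iota^A$, and write it as
\begin{equation}
e^{iS/\ep}A\left(1+i\ep\,\theta_s+\cdots\right).
\end{equation}
All four leading amplitudes obey $(2\na_k+\na\!\cdot k)A=0$. After a constant normalization, we can choose the same nonvanishing $A$ for all of them.

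We need the Weyl couplings. Let $\widetilde K^{\mu\nu}=n^\mu\bar m^\nu-\bar m^\mu n^\nu$, so that $\widetilde K^{\mu\nu}K_{\mu\nu}=-2$. The $K$ component of $C_{\mu\nu\la\sg}K^{\la\sg}$ is $2\Psi$. The first term of $2Q(C,K\otimes K)$ thus has $K\otimes K$ component $4\Psi$. The second term has component $2C_{\mu\la\a\sg}Y^{\mu\la}Y^{\a\sg}$, where
\begin{equation}
Y^{\mu\la}=\widetilde K^{\mu\nu}K_\nu{}^\la=n^\mu k^\la-\bar m^\mu m^\la .
\end{equation}
Since $C_{knkn}=C_{m\bar mm\bar m}=\Psi+\bar\Psi$ and $C_{knm\bar m}=\bar\Psi-\Psi$, this equals $8\Psi$. The Weyl coupling is therefore $2s(2s-1)\Psi$ for all four spins.

Set $b_\mu=\iota^A\na_\mu o_A$. The wave equations at the first order beyond geometric optics then give
\begin{align}
2\na_k\theta_s={}&\frac{\Box A+4s\,b\cdot\na A}{A}+2s\,\iota^A\Box o_A+2s(2s-1)\left(b\cdot b-\Psi\right)
\nonumber\\
&-\frac{s+1}{6}R+\da_{s2}\,m_g^2 .
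\end{align}
Apart from its last term, the right-hand side is a quadratic polynomial in $s$. Any such polynomial satisfies $P(2)=6P(1)-8P(\frac12)+3P(0)$. If the $\theta_s$ vanish initially and $v$ is the affine parameter of $k$, we obtain the sum rule
\begin{equation}
\theta_2-6\,\theta_1+8\,\theta_{1/2}-3\,\theta_0=\frac12\int m_g^2\,dv .
\label{sum}
\end{equation}
The same holds for the other helicity, with the conjugate frame.

Diffraction and the Weyl curvature have cancelled from Eq.~(\ref{sum}). The left-hand side is gauge invariant, and the right-hand side is the phase produced by a squared mass $m_g^2$. With $R=-\lp^2T^\mu{}_\mu$, Eq.~(\ref{mg}) gives
\begin{equation}
m_g^2=
\begin{cases}
-4\pi G\,(\rho+p) & \hbox{perfect fluid},\\
-4\pi G\,\pa_\mu\phi\,\pa^\mu\phi & \hbox{scalar field},\\
-4\pi G\,T^\mu{}_\mu=-4\pi G\,(\rho-3p) & \hbox{collisionless matter},
\end{cases}
\label{masses}
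\end{equation}
where $p$ is the mean pressure in the last line. The refractive index at physical frequency $\om$ is $1-m_g^2/(2\om^2)$. A cosmological constant does not refract, and the effect of a collisionless gas vanishes in the ultrarelativistic limit.

For dust this index has the value obtained by Peters \cite{Pet} in a weak field. Other treatments find other values (see \cite{CP,GD}), since the answer depends on the choice of wave variable and on which curvature terms are kept. Equation (\ref{sum}) fixes these choices by a comparison of measurable amplitudes, and it holds for strong fields and relativistic motions. The negative sign of $m_g^2$ does not affect causality, because the characteristics of $\cP+M$ are the light cones.

As a check, consider plane waves in a flat FLRW universe filled with a perfect fluid. Let $\tau$ be the conformal time, $\ell$ the comoving wave number, and $\cH=a'/a=aH$. By conformal flatness $\theta_s=0$ for $s\le1$. The usual equation $h''+2\cH h'+\ell^2h=0$ gives
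\begin{equation}
h\propto a^{-1}\exp\left[i\ell\tau-\frac{i}{2\ell}\int(\cH'+\cH^2)\,d\tau+O(\ell^{-2})\right].
\end{equation}
The radiative component of $W$ is a power of $a$ times
\begin{equation}
(\pa_\tau+i\ell)^2h=-4\ell^2\left[1+\frac{i\cH}{\ell}+O(\ell^{-2})\right]h .
\end{equation}
Its extra phase is $\frac1{2\ell}\int(\cH'-\cH^2)\,d\tau=\frac12\int\dot H\,a^2d\tau/\ell$. Since $a^2d\tau/\ell$ is the affine length element, $m_g^2=\dot H=-4\pi G(\rho+p)$, in agreement with Eq.~(\ref{masses}).

\section{Conclusion}
\label{sec5}

We have obtained closed propagation equations for GW in a general non-vacuum background, complete at the order of the background curvature. They cover the four sources considered in \cite{FGPT}, and collisionless matter as well. The matter is allowed to respond, and no TT consistency condition is needed. For non-dissipative fluids and gases the whole effect of the medium, beyond the geometry it generates, is the scalar term (\ref{masses}).

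The results have three limitations. First, they are asymptotic in the wavelength and do not describe modes as long as the curvature radius. At the following order $W$ itself is gauge dependent unless the background Weyl tensor vanishes, so a different variable would be needed. Second, the viscous equation inherits the range of validity of first-order hydrodynamics, which requires a mean free path shorter than the wavelength. Third, the kinetic result excludes massless particles moving exactly along the wave.

Within these limits, Eqs.~(\ref{fluid}) and (\ref{vlasov}) allow wave-optics computations to be continued through the interior of a smooth lens. They apply as they stand to Bianchi and Lema\^itre--Tolman--Bondi cosmologies, which were proposed as further applications in \cite{FGPT}.

\appendix

\section{Wave equation for the Riemann tensor and existence of wave trains}
\label{appA}

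Let $J_{\a\b\nu}=\na_\a R_{\b\nu}-\na_\b R_{\a\nu}$. The contracted Bianchi identity is $\na^\la R_{\nu\la\a\b}=J_{\a\b\nu}$. The divergence of the uncontracted identity gives
\begin{equation}
\Box R_{\mu\nu\a\b}=-\na_\mu J_{\a\b\nu}-[\na_\la,\na_\mu]R_\nu{}^\la{}_{\a\b}-(\mu\leftrightarrow\nu),
\end{equation}
where
\begin{align}
[\na_\la,\na_\mu]R_\nu{}^\la{}_{\a\b}={}&R_\mu{}^\sg R_{\nu\sg\a\b}-R_{\la\mu\nu\sg}R^{\sg\la}{}_{\a\b}
\nonumber\\
&-R_{\mu\la\a\sg}R_\nu{}^\la{}_\b{}^\sg+R_{\mu\la\b\sg}R_\nu{}^\la{}_\a{}^\sg .
\end{align}
The $J$ terms form $-\cD[{\rm Ric}]$. Using the cyclic identity $R_{\la\mu\nu\sg}-R_{\la\nu\mu\sg}=-R_{\mu\nu\la\sg}$, we arrive at Eq.~(\ref{riem}).

We next check, by the usual Lorenz-gauge argument (cf. \cite{EP}), that formal solutions (\ref{wkb}) exist locally for the sources of Sect.~\ref{sec3}, with arbitrary initial polarization.

For any series $h_{\a\b}$, the linearized matter equations can be solved order by order, with $\da T=O(\ep^{-1})$. For the scalar field they are transport equations along the rays. In the other cases they are algebraic. The required inverses exist because $\rho+p\ne0$ and $c_s^2\ne1$ for the perfect fluid, because $\om$, $\eta$ and $\zeta+\frac43\eta$ are nonzero for the viscous fluid, and because $k\cdot p\ne0$ for the gas.

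When the matter equations hold, the tensor $E_{\a\b}=\da(R_{\a\b}-\frac12g_{\a\b}R-\lp^2T_{\a\b})$ has zero divergence. We impose the reduced equation
\begin{equation}
E_{\a\b}=\na_{(\a}B_{\b)}-\tfrac12g_{\a\b}\na\!\cdot B .
\end{equation}
By Eq.~(\ref{lin}) this is a wave equation for $\bar h_{\a\b}=h_{\a\b}-\frac12g_{\a\b}\tr h$. At each order it is a linear ordinary differential equation for $a^{(j)}$ along the rays, coupled in the scalar case to that for $\chi^{(j)}$, with sources known from the lower orders.

Its divergence gives $\Box B_\b+R_\b{}^\sg B_\sg=0$. The amplitudes of $B$ therefore vanish everywhere if they vanish on a hypersurface transverse to the rays. There the condition reads $k^\a\bar a^{(j)}_{\a\b}=i\na^\a\bar a^{(j-1)}_{\a\b}$, with $a^{(-1)}=0$. It fixes four components of $a^{(j)}$ and leaves the two polarizations free. With such data $B=0$ and $E_{\a\b}=0$ to all orders.

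\section{Electromagnetic fields}
\label{appB}

Let $T_{\a\b}=-\frac1{4\pi}(F_{\a\la}F_\b{}^\la-\frac14g_{\a\b}F_{\la\sg}F^{\la\sg})$, with $F_{\a\b}$ a source-free Maxwell field. Gravitons and photons mix already in geometric optics \cite{Ger,Gerl}, so we take $\da F=O(\ep^{-1})$. The gauge variation of $\da F$ is $O(1)$, which is too large for our accuracy. We use instead
\begin{equation}
N_{\mu\a\b}=\da\left(\na_\mu F_{\a\b}\right)=O(\ep^{-2}).
\end{equation}
Its gauge variation is also $O(1)$, so it is invariant to the same relative order as $W$.

Since $T_{\a\b}$ is traceless, the last two terms of Eq.~(\ref{varD}) are removed by $\Pi$. Thus $\cW[\da T]=2\Pi\,\da(\na_\mu\na_\a T_{\nu\b})+O(\ep^{-1})$. We expand by the Leibniz rule and drop the terms in $h$, $\da\Gamma$ and $\da F$, which are all $O(\ep^{-1})$. Equation (\ref{master}) becomes
\begin{align}
\cP W=\frac{\lp^2}{\pi}\,\Pi\Big(&F_\b{}^\la\na_\mu N_{\a\nu\la}+F_\nu{}^\la\na_\mu N_{\a\b\la}
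\nonumber\\
&+2N_{\a\nu\la}\na_\mu F_\b{}^\la+2N_{\mu\nu\la}\na_\a F_\b{}^\la\Big)+O(\ep^{-1}).
\label{em1}
\end{align}

To close the system we differentiate the last of Eqs.~(\ref{test}), with $R=0$, and commute the derivatives:
\begin{align}
\Box\na_\mu F_{\a\b}={}&\na_\mu\left(C_{\a\b\la\sg}F^{\la\sg}\right)+R_\mu{}^\sg\na_\sg F_{\a\b}
\nonumber\\
&+\left[J_{\a\sg\mu}F^\sg{}_\b-2R^\la{}_{\mu\a}{}^\sg\na_\la F_{\sg\b}-(\a\leftrightarrow\b)\right].
\end{align}
We vary this equation and use Eq.~(\ref{divG}) on the left-hand side. The result is
\begin{align}
\Box N_{\mu\a\b}={}&\na_\mu\left(W_{\a\b\la\sg}F^{\la\sg}\right)+C_{\a\b}{}^{\la\sg}N_{\mu\la\sg}+R_\mu{}^\sg N_{\sg\a\b}
\nonumber\\
&+\Big[(Z_{\a\sg\mu}-Z_{\sg\a\mu})F^\sg{}_\b-2R^\la{}_{\mu\a}{}^\sg N_{\la\sg\b}
\nonumber\\
&\qquad-2W^\la{}_{\mu\a}{}^\sg\na_\la F_{\sg\b}-(\a\leftrightarrow\b)\Big]+O(\ep^{-1}),
\label{em2}
\end{align}
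where
\begin{equation}
Z_{\mu\a\b}=-\frac{\lp^2}{4\pi}\left(N_{\mu\a\la}F_\b{}^\la+N_{\mu\b\la}F_\a{}^\la-\tfrac12g_{\a\b}N_{\mu\la\sg}F^{\la\sg}\right)
\end{equation}
equals $\da(\na_\mu R_{\a\b})$ up to $O(\ep^{-1})$.

Equations (\ref{em1}) and (\ref{em2}) form a closed hyperbolic system for $W$ and $N$, with the same accuracy as Eq.~(\ref{master}). They do not require the condition $F_{\mu\la}F_\nu{}^\la h^{\mu\nu}=0$ of \cite{FGPT}.

\end{document}
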